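\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{T1}{Theorem 1}
\newtheorem*{T2}{Theorem 2}
\numberwithin{equation}{section}

\title{The second cohomology of simple $SL_2$-modules\\ from an explicit resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stewart's determination of $H^2(SL_2,V)$ for the
simple modules $V$ in characteristic $p>0$. An explicit injective resolution
over a Borel subgroup reduces the problem to two linear congruences modulo $p$.
\end{abstract}

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$ and
$G$ is the algebraic group $SL_2$ over $K$. Modules and cohomology are
rational. The simple $G$-modules $L(r)$ are indexed by their highest weights
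$r=0,1,2,\dots$, and the $d$th Frobenius twist $L(r)^{[d]}$ is $L(p^dr)$. For
an integer $j\geq0$ we write $j_0,j_1,\dots$ for its digits in base $p$, so
that $j=\sum j_ip^i$ with $0\leq j_i<p$. Our purpose is to give a simpler
proof of the main theorem of \cite{S}.

\begin{T1}[Stewart]
The space $H^2(G,L(r))$ is one-dimensional if $r=p^ds$, where $d\geq0$ and $s$
belongs to the list
\begin{align*}
&2p,\\
&2p^2-2p-2\quad(p>2),\\
&2p-2+(2p-2)p^e\quad(e>1).
\end{align*}
It is zero for every other $r\geq 0$.
\end{T1}

The argument gives a formula in all degrees at no extra cost. Fix $r$. Call a
sequence $\nu=(\nu_0,\nu_1,\dots)$ of non-negative integers \emph{admissible}
if $|\nu|=\sum\nu_i$ is finite and $\nu_i=0$ whenever $r_i=p-1$. For
$i,k\geq 0$ put
\[\ell_i(2k)=kp,\qquad \ell_i(2k+1)=kp+r_i+1.\]

\begin{T2}
The dimension of $H^n(G,L(r))$ is the number of admissible sequences $\nu$
with $|\nu|=n$ and
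\begin{equation}\label{count}
r=2\sum_{i\geq0}\ell_i(\nu_i)\,p^i.
\end{equation}
\end{T2}

Stewart proves Theorem 1 by controlling the differentials of the
Lyndon--Hochschild--Serre spectral sequence for the Frobenius kernel $G_1$. He
uses the linkage principle, the Andersen--Jantzen calculation of
$G_1$-cohomology and Cline's description of $\mathrm{Ext}^1$ between simple
modules. Rizkallah \cite{R} later gave a short deduction of the list from
recursive formulas of Parker \cite{P}. Those formulas depend in turn on the
degeneration of the same spectral sequence, which Parker proves using
$G_1$-injective resolutions built from tilting modules. None of this machinery
is needed below, and the prime $2$ is distinguished only in the closing
arithmetic.

The closest precedent for our method is Carlson's calculation \cite{C} for the
finite groups $SL_2(p^m)$. The idea of restricting to the unipotent subgroup,
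handling the Steinberg factors one at a time and then taking torus invariants
should be credited to that work; see also the calculation of the cohomology of
the additive group in \cite{CPSK}. Lux, Ngo and Zhang \cite{LNZ} use Carlson's
result and generic cohomology to bound $\dim H^n(G,L(r))$, and they obtain a
counting formula for Weyl modules through the Borel subgroup. Theorem 2 is the
rational counterpart of Carlson's count, and it could also be extracted by
iterating Parker's formulas (compare \cite{S2}). Our contribution is thus the
direct proof, which needs neither finite groups nor a stability theorem.

In the next section we construct the resolution, read off Theorem 2, and solve
(\ref{count}) for $n=2$.

\section{Proof of Theorem 1}

Our reference for standard facts is \cite{J}. Let $B$ be the subgroup of $G$
consisting of the matrices
\[\begin{pmatrix}y^{-1}&0\\x&y\end{pmatrix},\]
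let $T$ be the diagonal torus and let $U$ be the unipotent radical of $B$.
Consider the right regular $B$-module $K[B]=K[x,y,y^{-1}]$. Here $x$ and $y$
have $T$-weights $1$ and $-1$, and $U$ acts by the substitutions
$x\mapsto x+ay$, $y\mapsto y$ for $a\in K$. So $Kx+Ky$ is the restriction to
$B$ of the natural $G$-module $E$.

Put $t=x/y$. Grading by degree gives a decomposition of $B$-modules
\[K[B]=\bigoplus_{m\in\mathbb Z}I(m),\qquad I(m)=y^mK[t].\]
On $I(m)$ the group $U$ acts by the translations $t\mapsto t+a$, and $y^mt^j$
has weight $2j-m$. Each $I(m)$ is injective, being a summand of $K[B]$, and so
is any direct sum of these modules \cite[I.3.10]{J}. A polynomial fixed by all
translations is constant, whence
\begin{equation}\label{fixed}
I(m)^B=\begin{cases}K\cdot1&\text{if }m=0,\\0&\text{otherwise.}\end{cases}
\end{equation}

We quote two facts about $G$. The first is that
\begin{equation}\label{res}
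H^n(G,V)\cong H^n(B,V)
\end{equation}
for every $G$-module $V$ and all $n$; see \cite{CPSK} or \cite[II.4.7]{J}. For
$SL_2$ this is a formal consequence of the fact that the structure sheaf of
$G/B=\mathbb P^1$ has cohomology $K$, concentrated in degree zero.

The second is Steinberg's tensor product theorem \cite[II.2.16, II.3.17]{J},
in the form $L(r)\cong\bigotimes_i(S^{r_i}E)^{[i]}$. As a $B$-module, the
$i$th factor is the span in $K[B]$ of the monomials $(x^ky^{r_i-k})^{p^i}$
with $0\leq k\leq r_i$. The products formed by choosing one such monomial for
each $i$ are distinct monomials. Multiplication therefore gives an isomorphism
of $B$-modules
\begin{equation}\label{simple}
L(r)\cong\langle\, y^rt^j : j_i\leq r_i\text{ for all }i\,\rangle\subseteq I(r).
\end{equation}

We shall extend this inclusion to an injective resolution by means of Hasse
derivatives. For $f\in K[t]$, let $D_if$ be the coefficient of $z^{p^i}$ in
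$f(t+z)$. Let $P_i$ be the span of the $t^{kp^i}$ with $0\leq k<p$. By
uniqueness of expansions in base $p$, multiplication identifies
$P_0\otimes\dots\otimes P_N$ with the space of polynomials of degree less than
$p^{N+1}$.

\begin{lemma}\label{hasse}
\textup{(i)} For $i\leq N$, the operator $D_i$ acts on
$P_0\otimes\dots\otimes P_N$ through the factor $P_i$ alone. On $P_i$ we have,
for $1\leq c\leq p$,
\[\ker D_i^c=\operatorname{im}D_i^{p-c}=\langle\, t^{kp^i}:0\leq k<c\,\rangle.\]

\textup{(ii)} For each $m$, the map $y^mf\mapsto y^{m-2p^i}D_if$ is a
$B$-homomorphism $I(m)\to I(m-2p^i)$.
\end{lemma}

\begin{proof}
By Lucas' congruence, $D_it^j=\binom{j}{p^i}t^{j-p^i}=j_i\,t^{j-p^i}$. So
$D_i$ kills $t^j$ if $j_i=0$. Otherwise it lowers the $i$th digit of $j$ by
one, leaves the other digits alone and multiplies by the non-zero scalar
$j_i$. This gives (i). The map in (ii) commutes with $U$ because, by its
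definition, $D_i$ commutes with translations. It preserves weights because
$2(j-p^i)-(m-2p^i)=2j-m$.
\end{proof}

For an admissible sequence $\nu$, put $w(\nu)=r-2\sum_i\ell_i(\nu_i)p^i$.

\begin{prop}\label{resolution}
The $B$-module $L(r)$ has an injective resolution $C$ with
\[C^n=\bigoplus_{\substack{\nu\ \mathrm{admissible}\\|\nu|=n}}I(w(\nu)),\]
whose differential vanishes on $B$-fixed vectors.
\end{prop}

\begin{proof}
We first build $C$ as a complex of vector spaces. If $r_i=p-1$, let $C_i$ be
the space $P_i$, placed in degree zero. Otherwise let $C_i$ be the periodic
complex
\[P_i\xrightarrow{\ D_i^{r_i+1}\ }P_i\xrightarrow{\ D_i^{p-1-r_i}\ }
P_i\xrightarrow{\ D_i^{r_i+1}\ }P_i\xrightarrow{\ D_i^{p-1-r_i}\ }\cdots\]
starting in degree zero. The exponent of the map leaving degree $k$ is
$\ell_i(k+1)-\ell_i(k)$, which is positive. In both cases Lemma
\ref{hasse}(i) shows that $C_i$ is exact in positive degrees and that
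$H^0(C_i)=\langle t^{kp^i}:0\leq k\leq r_i\rangle$.

By the K\"unneth formula over $K$, the complex $C_0\otimes\dots\otimes C_N$ is
exact in positive degrees, and its $H^0$ is
$H^0(C_0)\otimes\dots\otimes H^0(C_N)$. Tensoring with the cocycle
$1\in C_{N+1}^0$ embeds this complex in $C_0\otimes\dots\otimes C_{N+1}$. Let
$C$ be the union over all $N$. Then $C$ is exact in positive degrees, and
\begin{equation}\label{hzero}
H^0(C)=\langle\, t^j:j_i\leq r_i\text{ for all }i\,\rangle.
\end{equation}
The space $C^n$ is a direct sum of copies of $K[t]$, one for each admissible
$\nu$ with $|\nu|=n$; this copy is the union, over large $N$, of the spaces
$C_0^{\nu_0}\otimes\dots\otimes C_N^{\nu_N}$. By Lemma \ref{hasse}(i), each
non-zero component of the differential has the form
\[\pm D_i^c:K[t]\to K[t],\qquad c=\ell_i(\nu_i+1)-\ell_i(\nu_i)>0.\]
It goes from the copy indexed by $\nu$ to the copy indexed by $\nu'$, where
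$\nu'$ is obtained by adding $1$ to $\nu_i$.

Now identify the copy indexed by $\nu$ with $I(w(\nu))$ by
$f\mapsto y^{w(\nu)}f$. Since $w(\nu')=w(\nu)-2cp^i$, Lemma \ref{hasse}(ii)
shows that the differential is a $B$-homomorphism. So $C$ is a complex of
injective $B$-modules, and it resolves $L(r)$ by (\ref{simple}) and
(\ref{hzero}). Lastly, every component of a $B$-fixed vector is a constant by
(\ref{fixed}), and each $D_i$ kills constants.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By (\ref{res}) and Proposition \ref{resolution},
\[H^n(G,L(r))\cong H^n(C^B)=(C^n)^B.\]
By (\ref{fixed}), the dimension of this space is the number of admissible
$\nu$ with $|\nu|=n$ and $w(\nu)=0$.
\end{proof}

Only arithmetic remains.

\begin{proof}[Proof of Theorem 1]
We find all pairs $(r,\nu)$ satisfying (\ref{count}) with $\nu$ admissible and
$|\nu|=2$.

Suppose first that $\nu_d=2$ for some $d$. Then (\ref{count}) reads
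$r=p^d\cdot2p$. This $r$ has $r_d=0$, so $\nu$ is admissible.

Otherwise $\nu_d=\nu_{d+e}=1$ for some $d\geq0$ and $e\geq1$. Put $a=r_d$ and
$b=r_{d+e}$. Admissibility says that $a,b\leq p-2$, and (\ref{count}) says
that $r=p^ds$ with
\[s=2(a+1)+2(b+1)p^e.\]
Thus $a=s_0$ and $b=s_e$. Reducing modulo $p$ gives $a\equiv2a+2$, so $a=p-2$
and
\[s=(p-2)+p+(2b+2)p^e.\]
Now compare the digits in position $e$. If $e=1$, then $b\equiv2b+3\pmod p$.
As $b\leq p-2$, this forces $p>2$ and $b=p-3$. If $e>1$, then
$b\equiv2b+2\pmod p$, so $b=p-2$. The resulting values of $s$ are respectively
\begin{align*}
2p^2-2p-2&=(p-2)+(p-3)p+p^2&&(p>2),\\
2p-2+(2p-2)p^e&=(p-2)+p+(p-2)p^e+p^{e+1}&&(e>1).
\end{align*}
The right-hand sides are expansions in base $p$ with the required digits $a$
and $b$, so both do give solutions.

The weights $r$ that occur are therefore exactly those in the statement, and
it remains to see that $r$ determines $\nu$. If $\nu_d=2$, then $r=2p^{d+1}$
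has just one non-zero digit and determines $d$. If $\nu_d=\nu_{d+e}=1$, then
$r$ has at least two non-zero digits. The lowest is in position $d$ (or $d+1$
when $p=2$) and the highest is in position $d+e+1$, so $r$ determines $d$ and
$e$. By Theorem 2, $H^2(G,L(r))$ is $K$ for the listed weights and zero for
all others.
\end{proof}

\end{document}
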